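# Phase Diagram and Inverse Freezing for the Mean Field Ghatak–Sherrington Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ghatak–Sherrington (GS) model is a mean field spin glass with spins in $\{0,\pm1,\dots,\pm S\}$ and a crystal field. It is predicted to show inverse freezing, meaning that a paramagnet turns into a spin glass when it is heated. We prove this prediction for every $S\ge1$ and determine the zero-field phase diagram. A single curve separates the paramagnet from a phase with broken replica symmetry. Above an exactly identified tricritical temperature the curve is explicit, the transition is continuous, and the adjacent glass has full replica symmetry breaking. At every lower temperature the transition is of first order. The curve bends back, so that for an open interval of crystal fields the model is paramagnetic at both high and low temperature and glassy at intermediate temperatures. The reentrance persists in a small external field. The proof combines the Parisi formula with a spherical comparison and with estimates for truncated discrete Gaussian laws.

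## 1 Introduction

Fix an integer $S\ge1$ and put $\Sigma=\{0,\pm1,\dots,\pm S\}$. The GS Hamiltonian on $\Sigma^N$ is
$$
H_N(\sigma)=V_N(\sigma)-\Delta\sum_{i}\sigma_i^2+h\sum_{i}\sigma_i,\qquad V_N(\sigma)=\frac1{\sqrt N}\sum_{i<j}g_{ij}\sigma_i\sigma_j .
$$
The $g_{ij}$ are independent standard Gaussians, $\Delta\in\mathbb R$ is the *crystal field*, and $h\in\mathbb R$ is the *external field*. At temperature $T=1/\beta$ the Gibbs weights are $e^{\beta H_N(\sigma)}/Z_N$. We write $\nu$ for the average over the disorder and over independent replicas $\sigma^1,\sigma^2$. The *overlap* and the *self-overlap*, or *density*, are
$$
R_{1,2}=\frac1N\sum_i\sigma_i^1\sigma_i^2,\qquad R_{1,1}=\frac1N\sum_i(\sigma_i^1)^2 .
$$

The density can vary, and this is expected to produce phenomena that are absent from the Sherrington–Kirkpatrick (SK) model. Replica computations predict a tricritical point, a first-order transition with latent heat, and *inverse freezing*: at a suitable fixed $\Delta$, cooling takes the system from a paramagnet to a spin glass and then back to a paramagnet [GS77, CL05, Leu07]. The last prediction is a main motivation for the mathematical work on the model, such as the high-temperature central limit theorem of Sheng and Wu [SW23]. This paper proves all three predictions for every $S$.

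### 1.1 Main results

We first recall the formula for the free energy. Let $\rho\in[0,S^2]$ and $z\in\mathbb R$. Let $\mu$ be a probability measure on $[0,\rho]$, with $\alpha(q)=\mu([0,q])$. Let $\Phi$ solve
$$
\partial_q\Phi=-\frac{\beta^2}2\big(\partial_x^2\Phi+\alpha(q)(\partial_x\Phi)^2\big),\qquad \Phi(\rho,x)=\phi(x,z):=\log\sum_{k\in\Sigma}e^{kx+zk^2}, \tag{1.1}
$$
and set
$$
\mathcal P(\mu,z)=\Phi(0,\beta h)-z\rho-\frac{\beta^2}2\int_0^\rho q\,\alpha(q)\,dq,\qquad f(\rho)=\inf_{\mu,z}\mathcal P(\mu,z).
$$

**Proposition 1.1** ([Pan05, Theorems 1 and 2]). *If $\varepsilon_N\to0$ slowly enough, then*
$$
\frac1N\,\mathbb E\log\sum_{|R_{1,1}-\rho|\le\varepsilon_N}e^{\beta V_N(\sigma)+\beta h\sum_i\sigma_i}\longrightarrow f(\rho).
$$
*Moreover,*
$$
F:=\lim_{N\to\infty}\frac1N\,\mathbb E\log Z_N=\sup_{0\le\rho\le S^2}\big(f(\rho)-\beta\Delta\rho\big). \tag{1.2}
$$

**Definition 1.2.** The maximizers in (1.2) are the *equilibrium densities*. A *Parisi measure* is the first component of a minimizer of $\mathcal P$ at an equilibrium density. The model is *replica symmetric* (RS) if every Parisi measure is a point mass. It has *replica symmetry breaking* (RSB) if none is. When $h=0$, the model is

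- a *paramagnet* if $\delta_0$ is the only Parisi measure and $\nu(R_{1,2}^2)\to0$;
- a *spin glass* if it has RSB and $\liminf_N\nu(R_{1,2}^2)>0$.

The phase diagram is described through the law of one spin. For $0<\rho<S^2$, let $\lambda(\rho)\in\mathbb R$ be the unique number for which
$$
\pi_\rho(k)\propto e^{-\lambda(\rho)k^2},\qquad k\in\Sigma,
$$
has variance $\rho$. Proposition 2.1 shows that the fourth cumulant of $\pi_\rho$ vanishes at exactly one value $\rho=T_{\rm t}$. Put $\Delta_{\rm t}=\frac12+T_{\rm t}\lambda(T_{\rm t})$. At $h=0$, let $\mathcal E(\rho)=\lim_{\beta\to\infty}f(\rho)/\beta$ be the ground state energy at density $\rho$, and put
$$
\Delta_0=\sup_{0<\rho<S^2}\mathcal E(\rho)/\rho .
$$

**Theorem 1.3** (Phase diagram). *Let $S\ge1$ and $h=0$. There is a continuous function $\Delta_c:(0,S^2)\to\mathbb R$, extended by $-\infty$ for $T\ge S^2$, with the following properties.*

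1. *If $\Delta>\Delta_c(T)$, the model is a paramagnet, and $\nu((R_{1,1}-p)^2)\to0$, where $p$ is the smallest solution of $T\lambda(p)+p/(2T)=\Delta$. If $\Delta<\Delta_c(T)$, the model is a spin glass.*

2. *For $T_{\rm t}\le T<S^2$ the transition is continuous, and*
$$
\Delta_c(T)=\tfrac12+T\lambda(T).
$$
*As the parameters tend to $(T,\Delta_c(T))$, all equilibrium densities tend to $T$ and the supports of the Parisi measures shrink to $\{0\}$. At all spin glass points close enough to $(T,\Delta_c(T))$ there is full RSB: the support of each Parisi measure is an interval $[0,q_*]$ with $q_*>0$.*

3. *For $0<T<T_{\rm t}$ the transition is of first order. There are $\rho_-<\rho_+$ such that the equilibrium densities tend to $\rho_-$ as $\Delta\downarrow\Delta_c(T)$ and to $\rho_+$ as $\Delta\uparrow\Delta_c(T)$. In the second limit, $\liminf_N\nu(R_{1,2}^2)$ stays bounded away from $0$.*

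4. *The curve is reentrant. It attains its maximum $\Delta^*$ at some $T^*\in(0,T_{\rm t})$, and*
$$
\lim_{T\downarrow0}\Delta_c(T)=\Delta_0\le\sqrt{1-(2S+1)^{-2}}<\Delta_{\rm t}<\Delta^* .
$$

**Theorem 1.4** (Inverse freezing). *Let $S\ge1$ and $\Delta\in(\Delta_0,\Delta^*)$. Let $T_-<T^*<T_+$, where $T_-$ and $T_+$ are the smallest and largest solutions of $\Delta_c(T)=\Delta$.*

1. *At $h=0$ the model is a paramagnet for $T<T_-$, a spin glass for $T$ near $T^*$, and a paramagnet for $T>T_+$.*

2. *For almost every such $\Delta$, the model at $h=0$ is a spin glass on an interval $(T_-,T_-+\delta)$, and the entropy $\partial_T(TF)$ has a positive jump at $T_-$. Thus the paramagnet absorbs latent heat as it freezes.*

3. *There are $h_0,T_0>0$ such that, for $|h|\le h_0$, the model is RS for $T\le T_0$, has RSB at $T=T^*$, and is RS for $T\ge S^2$.*

The interval $(\Delta_0,\Delta^*)$ is sharp up to its endpoints. For $\Delta<\Delta_0$ the zero-field model is a spin glass at all low temperatures, and for $\Delta>\Delta^*$ it is never one.

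For $S=1$ we obtain the predicted values
$$
T_{\rm t}=\tfrac13,\qquad \Delta_{\rm t}=\tfrac12+\tfrac23\log2=0.9620\ldots,\qquad \Delta_c(T)=\tfrac12+T\log\tfrac{2(1-T)}{T}\quad(\tfrac13\le T<1).
$$
In particular, inverse freezing occurs for every $\Delta\in[0.943,0.962]$.

Two questions are not settled here. We do not show that $\Delta_c$ is unimodal, so further transitions between $T_-$ and $T_+$ are not excluded. Also, we prove RSB in the whole spin glass phase, but full RSB only near the continuous part of the curve, tricritical point included.

### 1.2 Relation to prior works

#### 1.2.1 Predictions in physics

The model and its replica symmetric phase diagram go back to Ghatak and Sherrington [GS77]. The stability of their solution and the position of the first-order line were examined in [LA82, MS85, CYS94], and general $S$ was considered in [KH99]. Crisanti and Leuzzi [CL05] solved the full RSB equations for $S=1$ numerically and found inverse freezing; see also [Leu07].

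#### 1.2.2 Existing rigorous results

The closest work is Panchenko's [Pan05]. Besides Proposition 1.1, he proved a criterion for replica symmetry at fixed density. For $S=1$ he showed that the paramagnetic densities form an interval, and he observed numerically that the condition $\beta\rho\le1$ does not characterize this interval. He deduced that the model is paramagnetic whenever the annealed maximizer lies in the interval. That region does not extend to $T=0$ at any fixed $\Delta$. The rest of the predicted diagram is left open in [Pan05, Section 2.1].

At sufficiently high temperature, the TAP equations and the overlap fluctuations were obtained in [AC21] and [SW23]. Replica symmetric and one-step expressions are derived under the corresponding ansatz in [ABC25]. The complexity of the model is studied in [MW26], where inverse freezing is described as a prediction. Pei [Pei26] recently gave computer-assisted proofs of a different kind of reentrance, that of the ferromagnetic boundary in some biased Ising spin glasses. For the SK model, full RSB was proved near the critical temperature by Zhou [Zho] and at all lower temperatures by Lopatto [Lop26].

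We use several known ideas. The analysis of minimizers in Section 3.1 adapts Ising arguments from [AC15a, AC15b, JT16, JT17]. Gaps in the support are excluded by studying derivatives of the self-consistency function, as in [AC15a, Zho, Lop26]. Comparison with the spherical model was used for the SK model by Comets [Com96]. Sub-Gaussian conditions in the related spiked Wigner problem appear in [PWBM18].

## 2 Proof outline

In this section $h=0$. Let
$$
s(\rho)=\inf_{\lambda\in\mathbb R}\Big(\lambda\rho+\log\sum_{k\in\Sigma}e^{-\lambda k^2}\Big),\qquad v(\rho)=\operatorname{Var}_{\pi_\rho}(\sigma^2).
$$
Then $s$ is the entropy of $\pi_\rho$, with $s'=\lambda$ and $s''=-1/v$. The fourth cumulant of $\pi_\rho$ is $v(\rho)-2\rho^2$. Since $k^4\ge k^2$ for integers,
$$
v(\rho)\ge\rho(1-\rho). \tag{2.1}
$$
The annealed free energy at density $\rho$ is
$$
a(\rho)=s(\rho)+\frac{\beta^2\rho^2}4,\qquad\text{with}\quad a''(\rho)=\frac1{2T^2}-\frac1{v(\rho)} . \tag{2.2}
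$$
The proof rests on three propositions. The first concerns a single spin.

**Proposition 2.1.** *There is $T_{\rm t}\in[\frac13,S^2)$ such that $v(\rho)>2\rho^2$ for $\rho<T_{\rm t}$ and $v(\rho)<2\rho^2$ for $\rho>T_{\rm t}$. The function $v$ is strictly increasing on $(0,T_{\rm t}]$. The function $\rho\lambda(\rho)$ is always less than $\frac12$ and is strictly decreasing on $[T_{\rm t},S^2)$. Finally, $\Delta_{\rm t}>\sqrt{1-(2S+1)^{-2}}$.*

The second locates the densities at which the quenched and annealed free energies agree. Put $\underline\rho(T)=\min(T,3T^2)$.

**Proposition 2.2.** *For $T<S^2$ there is $\rho_c=\rho_c(T)\in[\underline\rho(T),T]$ such that:*

1. *if $0<\rho\le\rho_c$, then $f(\rho)=a(\rho)$ and $\delta_0$ is the only minimizing measure;*
2. *if $\rho_c<\rho<S^2$, then $f(\rho)<a(\rho)$ and no minimizing measure is a point mass;*
3. *$f$ is differentiable at $\rho_c$, with $f'(\rho_c)=a'(\rho_c)$.*

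*For $T\ge S^2$, the conclusion of (1) holds for all $\rho\in(0,S^2)$.*

The third controls $f$ at larger densities. Recall the limiting free energy of the spherical SK model (see [BL16]):
$$
F_{\rm sph}(b)=\tfrac14b^2\quad(0\le b\le1),\qquad F_{\rm sph}(b)=b-\tfrac12\log b-\tfrac34\quad(b\ge1).
$$

**Proposition 2.3.** *For $0<\rho<S^2$ we have $f(\rho)\le\bar a(\rho):=s(\rho)+F_{\rm sph}(\beta\rho)$.*

The function $\bar a$ is $C^2$, and
$$
\bar a''(\rho)=\frac1{2\max(\rho,T)^2}-\frac1{v(\rho)} . \tag{2.3}
$$
It is concave exactly when $T\ge T_{\rm t}$. In that case it touches $f$ at $\rho=T$, so no denser state can pre-empt the continuous transition. When $T<T_{\rm t}$, the bound $\rho_c\ge\underline\rho(T)$ shows that $f$ becomes strictly convex before $\rho$ reaches $\rho_c$, and the density must jump. The two arguments meet at the same temperature, which identifies the tricritical point. For reentrance, we bound $\Delta_0$ using the error of the best $(2S+1)$-point quantization of a Gaussian, and compare with $\Delta_{\rm t}$.

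### 2.1 Organization of the paper

Section 3 treats the model at fixed density and proves Propositions 2.2 and 2.3. Section 4 optimizes over the density and proves the main theorems. The single-spin estimates, including Proposition 2.1, are proved in the Appendix (Section 5).

**Notations.**

- $g$ is a standard Gaussian and $W$ is a standard Brownian motion.
- $\mathrm{KL}$ is relative entropy.
- $\mathrm{He}_m$ is the monic Hermite polynomial of degree $m$ for the standard Gaussian.
- When $\rho$ varies, measures and functions on $[0,\rho]$ are compared after rescaling to $[0,1]$. Measures carry the weak topology.

## 3 Parisi measures at fixed density

### 3.1 Set-ups and preliminaries

We use the standard theory of (1.1); see [AC15a, AC15b, JT16] for Ising spins and [Che23] for general bounded spins. The derivatives $\partial_x^j\Phi$, $j\ge1$, are bounded and continuous. They and $\Phi$ depend continuously on $(\beta,\rho,\mu,z)$. Also,
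$$
\Phi(0,x)=\sup_u\mathbb E\Big[\phi\Big(x+\beta^2\!\int_0^\rho\!\alpha u\,dq+\beta W_\rho,\,z\Big)-\frac{\beta^2}2\int_0^\rho\!\alpha u^2\,dq\Big],
$$
where $u$ ranges over bounded progressively measurable processes. Since $\phi$ is jointly convex, $\mathcal P$ is jointly convex in $(\mu,z)$.

Let $dX_q=\beta^2\alpha(q)\partial_x\Phi(q,X_q)\,dq+\beta\,dW_q$ with $X_0=\beta h$, and put $u_j(q)=\partial_x^j\Phi(q,X_q)$. Itô's formula gives
$$
du_1=\beta u_2\,dW,\qquad du_2=-\beta^2\alpha u_2^2\,dq+\beta u_3\,dW,\qquad du_3=-3\beta^2\alpha u_2u_3\,dq+\beta u_4\,dW. \tag{3.1}
$$
Thus $u_2$ is a supermartingale with positive terminal value, and $u_2+u_1^2$ is a submartingale with terminal value at most $S^2$. This holds from any starting point, so $0<\partial_x^2\Phi\le S^2$. Define
$$
\Gamma=\mathbb Eu_1^2,\qquad\chi=\mathbb Eu_2,\qquad G(q)=\frac{\beta^2}2\int_0^q(r-\Gamma(r))\,dr .
$$
By (3.1), with the last two identities holding almost everywhere,
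$$
\Gamma'=\beta^2\mathbb Eu_2^2,\qquad \chi'=-\alpha\Gamma',\qquad\Gamma''=\beta^4\,\mathbb E[u_3^2-2\alpha u_2^3]. \tag{3.2}
$$
Linearizing (1.1) gives the directional derivative of $\mathcal P$ at $(\mu,z)$ towards $(\mu',z')$. It equals the right side of the following inequality, which then follows from convexity:
$$
\mathcal P(\mu',z')-\mathcal P(\mu,z)\ge\int G\,d(\mu'-\mu)+(z'-z)\big(\Gamma(\rho)+\chi(\rho)-\rho\big). \tag{3.3}
$$
Hence $(\mu,z)$ is a minimizer if and only if
$$
\Gamma(\rho)+\chi(\rho)=\rho\qquad\text{and}\qquad\operatorname{supp}\mu\subset\operatorname{argmin}G. \tag{3.4}
$$

**Lemma 3.1.** *On the set $0<\rho<S^2$, minimizers exist and $f$ is continuous in $(\beta,h,\rho)$. If the parameters converge within this set, any sequence of minimizers has a subsequence converging to a minimizer. Every minimizer $(\mu,z)$ has the following properties.*

1. *$\Gamma(q)=q$ and $\Gamma'(q)\le1$ for $q\in\operatorname{supp}\mu$.*
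2. *If $\beta^2S^2\rho<1$, then $\mu$ is a point mass.*
3. *If $h=0$, then $0\in\operatorname{supp}\mu$.*
4. *If $h=0$, then $\partial_\beta f=\frac\beta2(\rho^2-Q)$ with $Q=\int q^2\,d\mu$. In particular, $Q=Q(\beta,\rho)$ is independent of the minimizer and is continuous.*

*Proof.* We have $\Phi(0,x)\ge\phi(x,z)\ge\max(0,zS^2)$. Therefore $\mathcal P\ge\max(0,zS^2)-z\rho-\beta^2\rho^2/4$, which is coercive in $z$, locally uniformly in the parameters. The opening assertions follow from this and the continuity of $\mathcal P$.

(1) By (3.4), $G'(\rho)=\beta^2\chi(\rho)/2>0$, so $\rho\notin\operatorname{supp}\mu$. If $0\in\operatorname{supp}\mu$, then $0\le G'(0)=-\beta^2\Gamma(0)/2$, so $G'(0)=0$. Thus $G'=0$ and $G''\ge0$ on the whole support.

(2) The function $\chi+\Gamma$ is nondecreasing and ends at $\rho$. Hence $\Gamma'\le\beta^2S^2\chi\le\beta^2S^2\rho<1$, and $\Gamma$ has at most one fixed point.

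(3) Suppose $q_0=\min\operatorname{supp}\mu>0$. On $(0,q_0)$ we have $\alpha=0$, and $X_q$ is a nondegenerate Gaussian. The function $\partial_x\Phi(q,\cdot)$ is bounded and strictly increasing, so it is not affine. Thus $\Gamma''=\beta^4\mathbb Eu_3^2>0$ on $(0,q_0)$. By symmetry $\Gamma(0)=0$. It follows that $\Gamma'(q_0)>\Gamma(q_0)/q_0=1$, contradicting (1).

(4) Linearizing (1.1) in $\beta$ gives $\partial_\beta\Phi(0,0)=\beta\int_0^\rho(\chi+\alpha\Gamma)\,dq$. By (3.2), $d(\chi+\alpha\Gamma)=\Gamma\,d\mu$. Using (3.4) and (1),
$$
\chi(q)+\alpha(q)\Gamma(q)=\rho-\int_{(q,\rho]}r\,\mu(dr).
$$
So $\partial_\beta\Phi(0,0)=\beta(\rho^2-Q)$. Since $\int_0^\rho q\alpha\,dq=(\rho^2-Q)/2$, we get $\partial_\beta\mathcal P=\frac\beta2(\rho^2-Q)$. By Proposition 1.1, $f$ is convex in $\beta$. It is touched from above by the differentiable function $\beta\mapsto\mathcal P(\mu,z)$, so it has the same derivative. ∎

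### 3.2 Paramagnetic densities

Let $h=0$ for the rest of this section. For $t\ge0$, let $Y_t=t\sigma+\sqrt t\,g$, where $\sigma\sim\pi_\rho$ is independent of $g$. Define
$$
L_t(x)=\sum_k\pi_\rho(k)e^{kx-tk^2/2},\qquad\psi_\rho(t)=\mathbb E\log L_t(Y_t)=\mathrm{KL}\big(Y_t\,\|\,N(0,t)\big).
$$
Take $\mu=\delta_0$ and $z_0=-\lambda(\rho)-\beta^2\rho/2$. The Cole–Hopf transform gives
$$
\Phi(q,x)=\Phi(0,0)+\log L_{\beta^2q}(x),\qquad \mathcal P(\delta_0,z_0)=\min_z\mathcal P(\delta_0,z)=a(\rho).
$$
By Girsanov's theorem, $X_q$ has the law of $Y_{\beta^2q}$. The functions $\partial_x\Phi$ and $\partial_x^2\Phi$ are the conditional mean and variance of $\sigma$ given $Y_{\beta^2q}=x$. Hence $\Gamma+\chi=\rho$. Itô's formula gives $\psi_\rho'(t)=\frac12\mathbb E[\mathbb E(\sigma|Y_t)^2]\le\rho/2$ for all $t$, so
$$
G(q)=\frac{\beta^2q^2}4-\psi_\rho(\beta^2q). \tag{3.5}
$$
By (3.4), $f(\rho)=a(\rho)$ if and only if
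$$
\psi_\rho(\beta^2q)\le\beta^2q^2/4\qquad\text{for all }q\in[0,\rho]. \tag{3.6}
$$
This is the criterion of [Pan05, Theorem 3]. Since $\psi_\rho'\le\rho/2$, (3.6) implies the same inequality for all $q\ge0$. We verify the criterion with the following lemma, proved in Section 5.3.

**Lemma 3.2.** *For every $S\ge1$ and $\rho\in(0,S^2)$, at least one of the following holds:*

*(a) $\psi_\rho(t)<\rho^2t^2/4$ for all $0<t\le1/\rho$;*

*(b) $\rho<1/3$, and $\mathbb E_{\pi_\rho}e^{y\sigma}\le e^{y^2/6}$ for all $y\in\mathbb R$.*

*Proof of Proposition 2.2.* **Step 1: the threshold.** Let $\ell(k)=\mathbb E\log L_t(tk+\sqrt t\,g)$. We have $\psi_\rho(t)=\mathbb E(L_t\log L_t)(\sqrt t\,g)$ and $\partial_\rho\pi_\rho(k)=\pi_\rho(k)(k^2-\rho)/v(\rho)$. Therefore
$$
\partial_\rho\psi_\rho(t)=\operatorname{Cov}_{\pi_\rho}\big(\sigma^2,\ell(\sigma)\big)/v(\rho). \tag{3.7}
$$
The function $\ell$ is even and convex, so this covariance is nonnegative. Thus the set of $\rho\in(0,S^2)$ satisfying (3.6) is a relatively closed initial interval. Call its right endpoint $\rho_c$.

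For $(\delta_0,z_0)$ we have $\Gamma'(0)=\beta^2\rho^2$, so Lemma 3.1(1) gives $\rho_c\le T$. If (3.6) holds, then $Q=0$, and every minimizing measure is $\delta_0$ by Lemma 3.1(4). If it fails, then $\delta_0$ is not minimizing, and neither is any other point mass by Lemma 3.1(3).

**Step 2: the lower bound.** Let $\rho\le\min(T,3T^2)$ with $\rho<S^2$. We check (3.6). In case (a) of Lemma 3.2, every $q\le\rho$ has $\beta^2q\le1/\rho$, so $\psi_\rho(\beta^2q)\le\beta^4\rho^2q^2/4\le\beta^2q^2/4$.

In case (b), suppose that $G$ has a negative minimum on $[0,\rho]$, attained at $q>0$. Put $t=\beta^2q$. Then $\Gamma(q)\ge q$ and $\psi_\rho(t)>0$. By (b) and the entropy inequality, any law $\pi$ with mean $b$ satisfies
$$
\mathrm{KL}(\pi\|\pi_\rho)\ge\sup_y\,(yb-y^2/6)=3b^2/2 .
$$
Apply this to the conditional law of $\sigma$ given $Y_t$ and take expectations:
$$
\frac{t\rho}2-\psi_\rho(t)=\mathbb E\log\frac{e^{\sigma Y_t-t\sigma^2/2}}{L_t(Y_t)}\ge\frac32\Gamma(q)\ge\frac{3q}2 .
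$$
Thus $\psi_\rho(t)\le\frac q2(\beta^2\rho-3)\le0$, a contradiction. This proves (1), (2) and the statement for $T\ge S^2$.

**Step 3: differentiability.** For $\rho>\rho_c$, let $\mu_\rho$ be a minimizing measure. Apply (3.3) at $(\delta_0,z_0)$, and then (3.6) for $\rho_c$:
$$
0\le a(\rho)-f(\rho)\le\int\Big(\psi_\rho(\beta^2q)-\frac{\beta^2q^2}4\Big)d\mu_\rho\le\int(\psi_\rho-\psi_{\rho_c})(\beta^2q)\,d\mu_\rho .
$$
As $\rho\downarrow\rho_c$, Lemma 3.1 gives $\mu_\rho\to\delta_0$. The derivative (3.7) is jointly continuous and vanishes at $t=0$. So the right side is $o(\rho-\rho_c)$, which proves (3). ∎

### 3.3 The spherical bound

*Proof of Proposition 2.3.* Add the independent term $(2N)^{-1/2}\sum_ig_{ii}\sigma_i^2$ to $V_N$. This changes free energies by $o(1)$ and makes the law of $V_N$ rotation invariant. Let $Z^{\rm sph}_N(b)$ be the average of $e^{bV_N}$ over the sphere of radius $\sqrt N$.

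Let $U=\{\sigma:|R_{1,1}-\rho|\le\varepsilon\}$. By Chernoff's bound, $\log|U|\le N(s(\rho)+|\lambda(\rho)|\varepsilon)$. For an independent Haar orthogonal matrix $O$, Jensen's inequality gives
$$
\mathbb E\log\sum_{\sigma\in U}e^{\beta V_N(\sigma)}\le\mathbb E\log\sum_{\sigma\in U}\mathbb E_Oe^{\beta V_N(O\sigma)}=\mathbb E\log\sum_{\sigma\in U}Z_N^{\rm sph}(\beta R_{1,1}).
$$
By convexity of $Z_N^{\rm sph}$, each summand is at most $\max\{1,Z_N^{\rm sph}(\beta(\rho+\varepsilon))\}$. Also $N^{-1}\log Z_N^{\rm sph}(b)\to F_{\rm sph}(b)\ge0$ in $L^1$. Divide by $N$, let $N\to\infty$, and then let $\varepsilon\to0$. ∎

### 3.4 No gaps near the origin

**Lemma 3.3.** *If a minimizing measure $\mu$ is supported in $[0,T^2/(15S^2)]$, then its support is an interval containing $0$.*

*Proof.* By Lemma 3.1(3), $0\in\operatorname{supp}\mu$. Suppose $(q_1,q_2)$ is a gap whose endpoints lie in the support. On this gap $\alpha$ is a positive constant, and (3.1) and (3.2) give
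$$
\Gamma'''=\beta^6\,\mathbb E\big[u_4^2-12\alpha u_2u_3^2+6\alpha^2u_2^4\big]>\beta^6\big(\mathbb Eu_4^2-12S^2\,\mathbb Eu_3^2\big).
$$
The drift of $X$ is $\beta^2S^2$-Lipschitz, so the Malliavin derivative of $X_q$ is bounded by $\beta e^{\beta^2S^2q}$. By symmetry $\mathbb Eu_3=0$. The Gaussian Poincaré inequality therefore gives
$$
\mathbb Eu_3^2\le\beta^2q\,e^{2\beta^2S^2q}\,\mathbb Eu_4^2 .
$$
Since $\frac{12}{15}e^{2/15}<1$, the function $\Gamma'$ is strictly convex on the gap. It is at most $1$ at both ends, hence less than $1$ inside. This contradicts $\Gamma(q_2)-\Gamma(q_1)=q_2-q_1$. ∎

## 4 The phase diagram

### 4.1 Equilibrium densities

Let $\mathcal M=\mathcal M(T,\Delta,h)$ be the set of equilibrium densities.

**Lemma 4.1.**

1. *$\mathcal M$ is a nonempty compact subset of $(0,S^2)$. Under convergence of the parameters, limits of equilibrium densities are equilibrium densities.*
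2. *If $\Delta<\Delta'$, then $\min\mathcal M(T,\Delta,h)\ge\max\mathcal M(T,\Delta',h)$.*
3. *The distance from $R_{1,1}$ to $\mathcal M$ tends to $0$ in $\nu$-probability.*
4. *If $h=0$, all limit points of $\nu(R_{1,2}^2)$ lie in $[\min_{\mathcal M}Q,\max_{\mathcal M}Q]$.*

*Proof.* As an infimum of continuous functions, $f$ is jointly upper semicontinuous, including at $\rho=0$ and $\rho=S^2$. The function $F$ is continuous, being convex in $(\beta,\beta\Delta,\beta h)$. This gives (1), except for the exclusion of the endpoints.

To exclude them, let $w_k$ be the ratio of the Gibbs probabilities of $\{\sigma_1=k\}$ and $\{\sigma_1=0\}$. Then $w_1+w_{-1}\ge2e^{-\beta\Delta}$. Integrating over $(g_{1j})_j$ shows that $\mathbb Ew_k$ is bounded uniformly in $N$. So $\nu(\sigma_1=0)=\mathbb E(\sum_kw_k)^{-1}$ is bounded away from $0$ and $1$. Hence $\nu(R_{1,1})\in[c,S^2-c]$ for some $c>0$, uniformly in $N$ and locally uniformly in $\Delta$. The subgradients of $F$ in the variable $-\beta\Delta$ lie in the same interval, and every $\rho\in\mathcal M$ is such a subgradient.

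Part (2) follows by adding the two optimality inequalities. Part (3) follows from Proposition 1.1 and Gaussian concentration, after covering $[0,S^2]$ by finitely many short intervals.

For (4), consider
$$
J_N(b)=\frac1N\,\mathbb E\log\sum_\sigma\exp\Big(bV_N(\sigma)-\frac{b^2-\beta^2}4NR_{1,1}^2-\beta\Delta NR_{1,1}\Big).
$$
Gaussian integration by parts gives $J_N'(\beta)=-\frac\beta2\nu(R_{1,2}^2)+O(1/N)$. By the same covering argument, $J_N$ converges to
$$
J(b)=\max_\rho\Big(f_b(\rho)-\frac{b^2-\beta^2}4\rho^2-\beta\Delta\rho\Big),
$$
where $f_b$ is $f$ at inverse temperature $b$. Since $J_N(b)+b^2S^4/4$ is convex, the limit points of $J_N'(\beta)$ lie in $[J'(\beta-),J'(\beta+)]$.

Let $\rho_b$ attain $J(b)$. As in (1), $\rho_b$ approaches $\mathcal M$ as $b\to\beta$. For $b$ near $\beta$, on either side, Lemma 3.1(4) gives
$$
J(b)-J(\beta)\le-\int_\beta^b\frac y2\,Q(y,\rho_b)\,dy .
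$$
Thus $J'(\beta+)\le-\frac\beta2\min_{\mathcal M}Q$ and $J'(\beta-)\ge-\frac\beta2\max_{\mathcal M}Q$, which proves (4). ∎

From now on $h=0$ unless stated otherwise. By Proposition 2.2 and Lemma 4.1, the model is a paramagnet if $\max\mathcal M\le\rho_c$ and a spin glass if $\min\mathcal M>\rho_c$. Any equilibrium density $p\le\rho_c$ satisfies
$$
\Delta=Ta'(p)=T\lambda(p)+\frac p{2T}. \tag{4.1}
$$
The case $p=\rho_c$ uses Proposition 2.2(3).

### 4.2 Above the tricritical temperature

Proposition 2.1 gives $v(\rho)<2\max(\rho,T_{\rm t})^2$ for $\rho\ne T_{\rm t}$. By (2.3), $\bar a$ is strictly concave whenever $T\ge T_{\rm t}$. If $T\ge S^2$, then $f=a=\bar a$ on $(0,S^2)$, and Theorem 1.3(1) follows.

Let $T_{\rm t}\le T<S^2$. Since $T\ge1/3$, we have $\rho_c=T$. Define
$$
\Delta_c(T)=T\bar a'(T)=\tfrac12+T\lambda(T).
$$
At $\Delta=\Delta_c(T)$, the point $\rho=T$ is the unique maximizer of $\bar a(\rho)-\beta\Delta\rho$. Since $f\le\bar a$ with equality at $T$, we get $\mathcal M=\{T\}$.

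For any other $\Delta$, (4.1) shows that $T\notin\mathcal M$. By Lemma 4.1(2), $\min\mathcal M>T$ for $\Delta<\Delta_c(T)$, and $\max\mathcal M<T$ for $\Delta>\Delta_c(T)$. In the second case, $\mathcal M$ consists of the smallest solution of (4.1), because $a'$ is strictly decreasing on $(0,T]$. This proves Theorem 1.3(1) for these $T$.

Now let the parameters tend to $(T,\Delta_c(T))$. By Lemmas 4.1 and 3.1, the equilibrium densities tend to $T$ and the minimizers tend to $(\delta_0,z_0)$. The associated functions $G$ converge uniformly to (3.5) with $\rho=T$. Since $T\ge1/3$, Lemma 3.2(a) applies, so this limit is strictly positive on $(0,T]$.

By (3.4), each Parisi measure is supported in $\{G\le G(0)=0\}$. Hence the supports shrink to $\{0\}$, and by Lemma 3.3 they are eventually intervals. At spin glass points these intervals are nondegenerate. This proves Theorem 1.3(2).

### 4.3 Below the tricritical temperature

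Let $T<T_{\rm t}$. On $(0,T_{\rm t}]$ the function $v$ increases from $0$ to $2T_{\rm t}^2$. So there is a unique $\rho_{\rm sp}=\rho_{\rm sp}(T)\in(0,T_{\rm t})$ with $v(\rho_{\rm sp})=2T^2$.

Proposition 2.1 gives $v(T)>2T^2$. If $T<1/3$, then (2.1) gives $v(3T^2)\ge3T^2(1-3T^2)>2T^2$. Therefore
$$
\rho_{\rm sp}(T)<\underline\rho(T)\le\rho_c(T)\le T. \tag{4.2}
$$
By (2.2), $a''<0$ on $(0,\rho_{\rm sp})$ and $a''>0$ on $(\rho_{\rm sp},\rho_c]$. We claim that
$$
\mathcal M\cap(\rho_{\rm sp},\rho_c]=\emptyset\qquad\text{for every }\Delta. \tag{4.3}
$$
Indeed, a point $p$ of this intersection would satisfy (4.1) and $a''(p)>0$. Since $f=a$ to the left of $p$, a slightly smaller density would give a larger value in (1.2).

Since $f$ is bounded, the equilibrium densities tend to $0$ as $\Delta\to\infty$ and to $S^2$ as $\Delta\to-\infty$. Hence
$$
\Delta_c(T):=\sup\{\Delta:\max\mathcal M>\rho_c\}
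$$
is finite. By Lemma 4.1(2) and (4.3), $\min\mathcal M>\rho_c$ for $\Delta<\Delta_c(T)$, and $\max\mathcal M\le\rho_{\rm sp}$ for $\Delta>\Delta_c(T)$.

Let $\rho_-$ and $\rho_+$ be the smallest and largest equilibrium densities at $\Delta_c(T)$. By Lemma 4.1(1) and (2), they are the limits of the equilibrium densities as $\Delta\downarrow\Delta_c(T)$ and as $\Delta\uparrow\Delta_c(T)$, respectively. Using (4.3) again,
$$
\rho_-\le\rho_{\rm sp}(T)<\underline\rho(T)\le\rho_c(T)<\rho_+ . \tag{4.4}
$$
Since $Q$ is continuous and $Q(\beta,\rho_+)>0$, Lemma 4.1(4) completes the proof of Theorem 1.3(3).

For $\Delta>\Delta_c(T)$, strict concavity of $a$ on $(0,\rho_{\rm sp}]$ shows that $\mathcal M=\{p\}$, where $p<\rho_-$ is the smallest solution of (4.1). This completes Theorem 1.3(1).

**Continuity of $\Delta_c$.** Extend $\rho_{\rm sp}$ continuously by setting $\rho_{\rm sp}(T)=T$ on $[T_{\rm t},S^2)$. We have shown that $\max\mathcal M<\rho_{\rm sp}$ if $\Delta>\Delta_c(T)$, and that $\min\mathcal M>\rho_{\rm sp}$ if $\Delta<\Delta_c(T)$. By Lemma 4.1(1), each of these two conditions on $\mathcal M$ persists at nearby temperatures $T'$. The first forces $\Delta\ge\Delta_c(T')$, and the second forces $\Delta\le\Delta_c(T')$. So $\Delta_c$ is continuous.

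### 4.4 Low temperature and reentrance

A sum of exponentials lies between its largest term and that term times the number of summands. Proposition 1.1 thus gives $(f_b(\rho)-s(\rho))/b\le f_\beta(\rho)/\beta$ for all $b,\beta>0$. It follows that $\mathcal E(\rho)$ exists and that
$$
\beta\mathcal E(\rho)\le f(\rho)\le\beta\mathcal E(\rho)+s(\rho). \tag{4.5}
$$

**Lemma 4.2.** $\Delta_0\le\sqrt{1-(2S+1)^{-2}}$.

*Proof.* Evaluate $\mathcal P$ at $\mu=\delta_\rho$ and $z=-\beta y$, where $y>0$, and let $\beta\to\infty$. This gives
$$
\mathcal E(\rho)\le y\rho+\mathbb E\max_{k\in\Sigma}\big(\sqrt\rho\,gk-yk^2\big)=y\rho+\frac\rho{4y}\Big(1-\mathbb E\min_{k\in\Sigma}\Big(g-\frac{2yk}{\sqrt\rho}\Big)^2\Big).
$$
By the Gaussian rate–distortion bound [CT06, Chapter 10], any $\hat g$ taking at most $2S+1$ values satisfies
$$
\log(2S+1)\ge I(g;\hat g)\ge-\tfrac12\log\mathbb E(g-\hat g)^2 ,
$$
where $I$ is mutual information. Hence $\mathcal E(\rho)/\rho\le y+(1-(2S+1)^{-2})/(4y)$. Minimizing over $y$ gives the claim. ∎

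**Lemma 4.3.** *Let $h\in\mathbb R$ and $\gamma=\Delta-\Delta_0-|h|$. If $\beta\gamma\ge1$, then every equilibrium density is at most $2Se^{1-\beta\gamma}$.*

*Proof.* Since $|k|\le k^2$ on $\Sigma$, the external field increases $f(\rho)$ by at most $\beta|h|\rho$. The zero configuration gives $F\ge0$. So for $\rho\in\mathcal M$ and any $y\ge0$, (4.5) yields
$$
0\le s(\rho)-\beta\gamma\rho\le2Se^{-y}+(y-\beta\gamma)\rho .
$$
Take $y=\beta\gamma-1$. ∎

*Proof of Theorem 1.3(4).* If $\Delta>\Delta_0$, then Lemma 4.3 gives $\max\mathcal M\le\underline\rho(T)$ for small $T$. Hence $\Delta\ge\Delta_c(T)$.

If $\Delta<\Delta_0$, then $F\to\infty$ as $T\to0$ by (4.5). On the other hand, an equilibrium density $p\le\rho_c\le T$ would give
$$
F=a(p)-\beta\Delta p\le\log(2S+1)+\tfrac14+|\Delta| .
$$
So $\Delta\le\Delta_c(T)$ for small $T$. We conclude that $\Delta_c(T)\to\Delta_0$. The next two inequalities in the statement are Lemma 4.2 and Proposition 2.1.

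For $T<T_{\rm t}$ and $\rho=\rho_{\rm sp}(T)$, we have
$$
\Delta_c(T)=Ta'(\rho_-)\ge Ta'(\rho)=\Big[T_{\rm t}\lambda(\rho)+\frac\rho{2T_{\rm t}}\Big]+(T_{\rm t}-T)\Big[\frac\rho{2TT_{\rm t}}-\lambda(\rho)\Big].
$$
The first bracket is at least $\Delta_{\rm t}$, because at temperature $T_{\rm t}$ the function $a$ is concave on $(0,T_{\rm t}]$. As $T\uparrow T_{\rm t}$, the second bracket tends to $1/(2T_{\rm t})-\lambda(T_{\rm t})>0$. Thus $\Delta_c>\Delta_{\rm t}$ just below $T_{\rm t}$.

On $[T_{\rm t},S^2)$, the function $\Delta_c$ decreases from $\Delta_{\rm t}$ to $-\infty$. Since $\Delta_0<\Delta_{\rm t}$, its maximum exceeds $\Delta_{\rm t}$ and is attained in $(0,T_{\rm t})$. ∎

### 4.5 Proof of Theorem 1.4

Part (1) follows directly from Theorem 1.3.

**Part (2).** The function $\Psi(T,\Delta)=TF$ is jointly convex. For $\rho\in\mathcal M$, the differentiable function $(T,\Delta)\mapsto Tf_{1/T}(\rho)-\Delta\rho$ touches $\Psi$ from below. So its gradient $(\eta,-\rho)$ is a subgradient of $\Psi$. By Lemma 3.1(4), $\eta=s(\rho)-\rho^2/(4T^2)$ when $\rho\le\rho_c$.

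We first show that if $T<T_{\rm t}$ and $\Psi(\cdot,\Delta_c(T))$ is differentiable at $T$, then $\Delta_c'(T)=0$. Let $\eta_0$ be the derivative. Every subgradient at $(T,\Delta_c(T))$ has first coordinate $\eta_0$. Hence, as $T'\to T$, every subgradient at $(T',\Delta_c(T'))$ has first coordinate $\eta_0+o(1)$. For equilibrium densities $\rho$ and $\rho'$ at these two points, monotonicity of the subdifferential gives
$$
(\rho'-\rho)\big(\Delta_c(T')-\Delta_c(T)\big)\le o(|T'-T|).
$$
By (4.4), we can choose $\rho'-\rho$ of either sign, with absolute value at least $\underline\rho(T)-\rho_{\rm sp}(T)-o(1)$. This proves $\Delta_c'(T)=0$.

A real function maps the set where its derivative exists and vanishes onto a null set. So for almost every $\Delta\in(\Delta_0,\Delta^*)$, the convex function $\Psi(\cdot,\Delta)$ is not differentiable at $T_-$. This is the entropy jump.

Fix such a $\Delta$, and suppose that $\Delta\ge\Delta_c(T_n)$ along some sequence $T_n\downarrow T_-$. Then there are equilibrium densities $p_n\le\rho_{\rm sp}(T_n)$. They converge to $\rho_-$, which is the only equilibrium density in $(0,\rho_{\rm sp}]$ at $T_-$. So the right derivative of $\Psi(\cdot,\Delta)$ at $T_-$ is $s(\rho_-)-\rho_-^2/(4T_-^2)$. The same argument for $T\uparrow T_-$ gives the same value for the left derivative, a contradiction. Hence $\Delta<\Delta_c(T)$ on some interval $(T_-,T_-+\delta)$.

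**Part (3).** For $T\ge S^2$, Lemma 3.1(2) gives RS for every $h$. For $|h|\le(\Delta-\Delta_0)/2$, Lemmas 4.3 and 3.1(2) give RS for all $T\le T_0$, with $T_0$ independent of $h$.

Suppose that at $T=T^*$ there were point-mass Parisi measures along a sequence $h_n\to0$. By Lemmas 4.1(1) and 3.1, a subsequence would converge to a Parisi measure at $h=0$. The limit would be a point mass, contradicting (1). ∎

## 5 Appendix

### 5.1 Hermite moments of discrete Gaussians

Let $\sigma$ have weights $e^{-\lambda k^2}/Z$ on $\Sigma$, where $\lambda>0$, and let $\rho$ be its variance. Put
$$
n=S+1,\qquad d=\sqrt{2\lambda},\qquad w=2\pi/d,\qquad c_m=\mathbb E\,\mathrm{He}_m(d\sigma).
$$
Apply Poisson summation over $\mathbb Z$ and remove the terms with $|k|\ge n$. For even $m\ge2$ this gives
$$
c_m=\frac2Z\big((-1)^{m/2}A_m-B_m\big), \tag{5.1}
$$
where
$$
A_m=\frac w{\sqrt{2\pi}}\sum_{j\ge1}(jw)^me^{-(jw)^2/2},\qquad B_m=\sum_{k\ge n}\mathrm{He}_m(kd)\,e^{-(kd)^2/2}.
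$$
Since $\mathbb Ee^{yd\sigma-y^2/2}=\sum_mc_my^m/m!$, the cumulants of $d\sigma$ are
$$
\kappa_2=2\lambda\rho=1+c_2,\qquad\kappa_4=c_4-3c_2^2,\qquad\kappa_6=c_6-15c_4c_2+30c_2^3. \tag{5.2}
$$
These relations between cumulants and Hermite moments hold for any symmetric bounded variable.

For the untruncated law on $\mathbb Z$, formula (5.1) holds with $B_m=0$ and $Z\ge w/\sqrt{2\pi}$. Its variance $\rho_\infty(\lambda)$ therefore satisfies
$$
0<1-2\lambda\rho_\infty(\lambda)\le2\sum_{j\ge1}(jw)^2e^{-(jw)^2/2}. \tag{5.3}
$$

### 5.2 Proof of Proposition 2.1

For $S=1$ we have $v=\rho(1-\rho)$ and $\lambda=\log(2(1-\rho)/\rho)$. So $v-2\rho^2$ has the stated signs with $T_{\rm t}=1/3$, and $\Delta_{\rm t}=\frac12+\frac23\log2>\sqrt{8/9}$. Steps 1, 2, 3 and 5 below assume $S\ge2$, that is, $n\ge3$. Step 4 applies to all $S$.

Let $x_0=\sqrt{3+\sqrt6}$ be the largest zero of $\mathrm{He}_4$. Put $\lambda_0=x_0^2/(2n^2)$ and $\lambda_1=5/(2n)$.

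**Step 1: the fourth cumulant is negative for $\lambda_0\le\lambda\le\lambda_1$.** In this range $x_0\le nd\le\sqrt{5n}$, so all terms of $B_4$ are nonnegative.

There is $k\ge n$ with $2.9\le kd\le\sqrt{5n}$. If $nd\ge2.9$, take $k=n$. Otherwise $d<2.9/3$, and the first $k$ with $kd\ge2.9$ has $kd<\frac43\cdot2.9<\sqrt{15}$. Since $\mathrm{He}_4\ge23$ on $[2.9,\infty)$, we obtain $B_4\ge23e^{-5n/2}$.

On the other hand, $w^2\ge4\pi^2n/5>7.8n$. The series defining $A_4$ is at most $1.01$ times its first term, so
$$
A_4\le0.41\,(7.8n)^{5/2}e^{-3.9n}\le17e^{-5n/2}. \tag{5.4}
$$
It suffices to check the last inequality at $n=3$, because $n^{5/2}e^{-1.4n}$ is decreasing for $n\ge3$. Hence $\kappa_4\le c_4<0$.

**Step 2: it is negative for all real $\lambda<\lambda_0$.** Let $d_0=x_0/n$ and $b_k=\mathrm{He}_4(d_0k)e^{-\lambda_0k^2}$. Step 1 gives $\sum_{k\in\Sigma}b_k<0$. Since $d_0S<x_0$, the number $b_k$ has the sign of $y_0-k^2$, where $y_0=(3-\sqrt6)/d_0^2$. Therefore
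$$
\sum_{k\in\Sigma}b_ke^{(\lambda_0-\lambda)k^2}\le e^{(\lambda_0-\lambda)y_0}\sum_{k\in\Sigma}b_k<0 .
$$
So $\mathbb E\,\mathrm{He}_4(d_0\sigma)<0$ at parameter $\lambda$. The claim follows from the middle identity of (5.2), applied to $d_0\sigma$.

**Step 3: it has exactly one zero.** Suppose $\kappa_4=0$ at some $\lambda>\lambda_1$. For $k\ge n$ we have $(kd)^2>15$. Thus $B_2>0$, and $-1<c_2<0$.

By (2.1), $\rho\ge1/3$. So $d^2=(1+c_2)/\rho<3$ and $w^2>13$, which gives $A_6\ge w^4A_2>15A_2$. Moreover,
$$
\mathrm{He}_6(x)-15\,\mathrm{He}_2(x)=x^2(x^4-15x^2+30)>0\qquad\text{for }x^2\ge15,
$$
so $B_6>15B_2$. By (5.1), $c_6<15c_2$. Since $c_4=3c_2^2$,
$$
\kappa_6=c_6-15c_2^3<15c_2(1-c_2^2)<0 .
$$
Write $M_j=\mathbb E\sigma^j$. At a point where $M_4=3M_2^2$, direct differentiation gives
$$
\frac{\partial}{\partial\lambda}(M_4-3M_2^2)=15M_2^3-M_6=-\kappa_6/d^6>0 .
$$
So every zero is an upward crossing as $\lambda$ increases. The fourth cumulant is negative for $\lambda\le\lambda_1$, and by (2.1) it is positive when $\rho<1/3$. Since $\rho$ decreases in $\lambda$, this proves the sign statement, with $T_{\rm t}\ge1/3$.

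**Step 4: monotonicity.** For $\rho\le T_{\rm t}$ we have $y:=M_4/\rho^2\ge3$. Using $M_6\ge M_4^2/\rho$,
$$
v(\rho)v'(\rho)=\mathbb E(\sigma^2-\rho)^3\ge\rho^3(y-1)(y-2)>0 .
$$
The bound $2\rho\lambda<1$ is trivial for $\lambda\le0$. For $\lambda>0$ it follows from (5.3), since truncation lowers the variance. For $\rho\ge T_{\rm t}$, we then have $(\rho\lambda)'=\lambda-\rho/v\le\lambda-1/(2\rho)<0$.

**Step 5: the bound on $\Delta_{\rm t}$.** Take $\lambda=\lambda_1$. Its variance $\rho$ exceeds $T_{\rm t}$ by Steps 1 and 3. Using Step 4 and $Z\ge1$,
$$
\Delta_{\rm t}\ge\tfrac12+\lambda_1\rho=1+\tfrac12c_2\ge1-A_2-B_2 .
$$
By (5.4), $A_2\le A_4/w^2\le e^{-5n/2}$. In the series $\sum_{k\ge n}(kd)^2e^{-(kd)^2/2}$, consecutive terms have ratio at most $\frac{16}9e^{-5}$. Hence $B_2\le5.1\,ne^{-5n/2}$.

The quantity $12n(2n-1)^2e^{-5n/2}$ is less than $1$ at $n=3$ and decreases in $n$. Therefore
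$$
\Delta_{\rm t}\ge1-6ne^{-5n/2}>1-\frac1{2(2S+1)^2}\ge\sqrt{1-(2S+1)^{-2}} .\qquad∎
$$

### 5.3 Proof of Lemma 3.2

**Step 1: a sub-Gaussian bound.** Let $\pi'$ be the untruncated law $\pi'(k)\propto e^{-\lambda'k^2}$ on $\mathbb Z$, with $\lambda'>0$ chosen so that its variance is $\rho$.

The signed measure $\pi_\rho-\pi'$ annihilates $1$ and $k^2$, so it changes sign at least twice as $|k|$ increases. The ratio $\pi_\rho/\pi'$ is monotone for $0\le k\le S$ and vanishes for $k>S$. The sign pattern must therefore be $-,+,-$.

Given a convex function of $k^2$, subtract the affine function of $k^2$ that agrees with it at the two sign changes. The difference has sign pattern $+,-,+$. So the convex function has no larger mean under $\pi_\rho$ than under $\pi'$. Since $\cosh(yk)$ is convex in $k^2$,
$$
\mathbb E_{\pi_\rho}e^{y\sigma}\le\mathbb E_{\pi'}e^{y\sigma}=e^{y^2/(4\lambda')}\,\frac{\sum_{k\in\mathbb Z}e^{-\lambda'(k-y/(2\lambda'))^2}}{\sum_{k\in\mathbb Z}e^{-\lambda'k^2}}\le e^{y^2/(4\lambda')}. \tag{5.5}
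$$
The last step holds because a periodized Gaussian has positive Fourier coefficients, and so is maximal at $0$.

If $\lambda'\ge3/2$, then (5.3) and (5.5) give (b). Assume from now on that $\lambda'<3/2$.

**Step 2: moment bounds.** Now $w^2=2\pi^2/\lambda'>13$, so (5.3) gives $2\lambda'\rho\ge0.96$. Let $\xi=\sigma/\sqrt\rho$ and $K=\mathbb Ee^{\xi^2/4}$. By (5.5),
$$
K=\mathbb Ee^{g\xi/\sqrt2}\le\Big(1-\frac1{4\lambda'\rho}\Big)^{-1/2}.
$$
Thus $K^2\le2.1$ and $K\le1.45$. Since $K\ge\frac54+\mathbb E\xi^4/32$, we have $1\le\mathbb E\xi^4\le6.4$, and so $|\mathbb E\,\mathrm{He}_4(\xi)|\le3.4$.

The Cramér–Indritz inequality [Ind61] states that $|\mathrm{He}_m(y)|\le\sqrt{m!}\,e^{y^2/4}$. It gives $(\mathbb E\,\mathrm{He}_m(\xi))^2\le2.1\,m!$ for all $m$.

**Step 3: the entropy bound.** Let $x=t\rho\in(0,1]$ and $\theta=x/(1+x)\le\frac12$. Comparing $Y_t$ with the Gaussian of the same variance,
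$$
\psi_\rho(t)=\frac{x-\log(1+x)}2+\mathcal D,\qquad\mathcal D=\mathrm{KL}\big(\sqrt\theta\,\xi+\sqrt{1-\theta}\,g\,\big\|\,N(0,1)\big).
$$
Bound $\mathcal D$ by the chi-square divergence and expand in Hermite polynomials. The odd terms and the term $m=2$ vanish, so
$$
\mathcal D\le\sum_{m\ge1}\theta^m\frac{(\mathbb E\,\mathrm{He}_m(\xi))^2}{m!}\le\frac{3.4^2}{24}\theta^4+\frac{2.1\,\theta^6}{1-\theta^2}.
$$
For $\theta\le\frac12$ we have $\theta(1-\theta)^2\le\frac4{27}$ and $\theta^3(1-\theta)/(1+\theta)\le\frac1{24}$. Hence
$$
\mathcal D\le\Big(\frac{3.4^2}{162}+\frac{2.1}{24}\Big)\frac{\theta^3}{(1-\theta)^2}<\frac{x^3}{6(1+x)}\le\frac12\int_0^x\frac{y^2}{1+y}\,dy=\frac{x^2}4-\frac{x-\log(1+x)}2 .
$$
Therefore $\psi_\rho(t)<x^2/4$, which is (a). ∎
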